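\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Timeless Reconstruction Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\pa{\partial}
\def\Leaf{\mathrm{Leaf}}
\def\ord{\mathrm{ord}\,}

\begin{document}

\begin{center}
{\Large\bf Problem of Time and Background Independence:\\[4pt]
Spacetime Reconstruction from Unordered 3-Geometries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Classical treatments of Spacetime Reconstruction start from spatial geometry, its change, and a dynamical law. This paper shows that spatial geometries alone, with no ordering and no identification of their points, determine the spacetime they come from. Take a generic finite-parameter family of slices of a spatially compact spacetime of dimension at least four, and any second spacetime of the same dimension. Outside a parameter set of Hausdorff dimension at most one, every isometric immersion of a slice into the second spacetime extends to an isometry of the two spacetimes, to infinite order along the slice. No field equations are assumed, and the bound is sharp. If the second spacetime is vacuum, the bound drops to zero. Hence the set of 3-geometries of one generic foliation determines a maximal vacuum spacetime. The theorem also holds one level of structure further down, for conformal geometries.
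\end{abstract}

\section{Introduction}

Anderson \cite{A14} traces the facets of the Problem of Time to aspects of Background Independence, and shows that most of them are already present classically. This paper concerns his seventh aspect, Spacetime Reconstruction from space, and the timeless strategies, which admit configurations but no change.

Sec 2 sets up the question and states the Theorem. Secs 3 and 4 prove it. Sec 5 gives its consequences for individual facets, Sec 6 gives model arenas which show its limits, and Sec 7 lists what remains open. The main conclusions are as follows.

\medskip
\noindent 1) The unordered 3-geometries of a generic foliation determine a maximal, spatially compact vacuum spacetime. Almost every one of them also determines its own location in that spacetime, up to isometry.

\noindent 2) Without field equations one foliation is not enough. A generic two-parameter family of slices does determine the spacetime metric, to infinite order along almost every slice.

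\noindent 3) Conformal 3-geometries determine the conformal structure of spacetime in the same sense.
\medskip

The reconstruction described in \cite{A14} is that of \cite{RWR,AM13}, later developed in \cite{A19}; see also \cite{HKT,GS}. It selects the Hamiltonian constraint of General Relativity (GR) by requiring the constraints to close, and then obtains spacetime from a 3-metric and its momentum. The Thin Sandwich approach of Baierlein, Sharp and Wheeler \cite{BSW} starts instead from a 3-metric and its velocity. Its uniqueness and local existence theorems \cite{BO,BF,ADRL} use the Einstein constraints and require sign conditions. The present result uses neither momenta nor velocities, and has no sign conditions. Unlike \cite{RWR,AM13}, it recovers an individual spacetime and does not derive a dynamical law.

The closest earlier work on the present question is by \'O Murchadha and Roszkowski \cite{OR}, who found that reconstruction from 3-geometries fails within spherical symmetry. The closest geometrical results are the Beez--Killing rigidity theorem and Cartan's conformal counterpart (see \cite{DT}), the generic rigidity theorems of \cite{BBG}, and the study of hypersurfaces shared by two space forms \cite{CT}. In these the ambient spaces are known and have constant curvature. Here both are arbitrary, the second is unknown, and the genericity condition does not depend on the second.

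\section{Leaves of history in superspace}

\subsection{Slices and leaves}

A \emph{spacetime} is a smooth, connected, time-oriented Lorentzian manifold of dimension $n+1$. Except in one example in Sec 6, $n\geq3$. A spacetime is \emph{vacuum} if $\mathrm{Ric}=\kappa g$ for a constant $\kappa$. Isometries may reverse time.

Throughout, $(M,g)$ is globally hyperbolic with compact Cauchy surface $\Sigma$. By \cite{BS} one can write $M=\R\times\Sigma$, where the first coordinate $T$ has spacelike Cauchy level sets and $\pa_T$ is timelike. A \emph{slice} is a smooth spacelike Cauchy hypersurface. Every spacelike graph over $\Sigma$ is a slice, since an inextendible causal curve must cross it and can cross it in one direction only.

\begin{definition}
$\Leaf(M)$ is the set of isometry classes of the metrics induced on the slices of $M$. The \emph{conformal leaf} is the corresponding set of conformal geometries.
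\end{definition}

This is Wheeler's leaf of history \cite{MTW}. It records which geometries occur, but not their order, their separation or their extrinsic curvature.

Different spacetimes can share many geometries. Every round sphere of radius at least $1$ is a slice of the de Sitter spacetimes of radii $1$ and $1/2$. Every spherical 3-geometry which embeds in a Schwarzschild spacetime also embeds in each one of larger mass \cite{OR}. Some genericity of the slices is therefore needed.

\subsection{Statement of the Theorem}

Let $P\subset\R^p$ be an open ball, $p\geq1$. A \emph{family of slices} is a smooth function $u:P\times\Sigma\to\R$ such that each graph
\[
X_s(x)=(u(s,x),x)
\]
is spacelike. Put $\gamma_s=X_s^*g$. The families form a nonempty open set in the Whitney $C^\infty$ topology, and hence a Baire space.

Let $(M',g')$ be any spacetime of the same dimension as $M$. The metric case ($\epsilon=0$) and the conformal case ($\epsilon=1$) are treated together.

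\begin{definition}
A \emph{matching} of slice $s$ is a smooth map $f:\Sigma\to M'$ such that $f^*g'$ equals $\gamma_s$ (for $\epsilon=0$), or a positive function times $\gamma_s$ (for $\epsilon=1$).

A matching is a \emph{congruence} if there is a smooth map $\phi$ from a neighbourhood of $X_s(\Sigma)$ to $M'$ such that $\phi\circ X_s=f$ and
\begin{equation}\label{cong}
\phi^*g'-w^{-2}g\quad\text{vanishes to infinite order along }X_s(\Sigma).
\end{equation}
Here $w=1$ for $\epsilon=0$, and $w$ is a smooth positive function for $\epsilon=1$.
\end{definition}

A metric congruence thus preserves the extrinsic curvature $K$ up to sign. It also preserves the spacetime curvature and all its covariant derivatives along the slice.

\begin{theorem}
Let $n\geq3$. There is a residual set of families of slices of $M$ with the following property. For every spacetime $M'$ of dimension $n+1$ there is a set $E\subset P$ such that, for $s\notin E$, every matching of slice $s$ is a congruence, and
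\begin{itemize}
\item[a)] $E$ has Hausdorff dimension at most $1$;
\item[b)] if $M'$ is vacuum, $E$ has Hausdorff dimension $0$.
\end{itemize}
This holds in both the metric and the conformal case.
\end{theorem}

The family is chosen before $M'$. Matchings of different slices need not be related to one another, even continuously.

\section{Timeless Spacetime Reconstruction. I. Generic families and formal change}

Fix a volume density on $\Sigma$ and a finite atlas in which it equals $|d^nx|$. Use the coordinates $(T,x)$ on $M$.

\subsection{Free families}

At a point $(s,x)$ in a chart, let $k\subset\R$ be the field generated by the values at $X_s(x)$ of the $g_{\mu\nu}$ and all their partial derivatives. Let $k_r$ be obtained from $k$ by adjoining the values at $(s,x)$ of the partial derivatives of $u$ of orders $1,\dots,r$. Derivatives in both $s$ and $x$ are included.

\begin{definition}
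A family is \emph{free} if, at every point of every chart, there is an $r$ such that the values of the derivatives of $u$ of order greater than $r$ are algebraically independent over $k_r$.
\end{definition}

The Theorem will be proved for all free families.

\begin{lemma}\label{free}
The free families form a residual set.
\end{lemma}

\begin{proof}
Let $e_r$ be the number of derivatives of orders $1,\dots,r$, minus the transcendence degree of $k_r$ over $k$. This sequence is nondecreasing. If it is bounded then it is eventually constant, which gives the required independence.

Suppose that $e_r\geq m:=p+n+1$ at some point. Choose a transcendence basis of $k_r$ over $k$ from among the derivatives, and choose $m$ of the remaining derivatives. Take their minimal polynomials over the field generated by $k$ and the basis, and clear denominators. This gives $m$ relations $Q_1=\dots=Q_m=0$. Each $Q_l$ is an integer polynomial in derivatives of $u$ and in derivatives of $g$ evaluated at $(u,x)$.

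The Jacobian of the $Q_l$ with respect to the $m$ chosen derivatives is diagonal, and is invertible at the point. So the $r$-jet of $u$ meets the submanifold of jet space on which the $Q_l$ vanish and this Jacobian is invertible. There are countably many such submanifolds, each of codimension $m>\dim(P\times\Sigma)$. By Thom's transversality theorem \cite{GG}, the jets of a residual set of $u$ miss all of them.
\end{proof}

\subsection{From one matching to a formal family of matchings}

Put $d=2$ for part a) of the Theorem and $d=1$ for part b). Fix a countable atlas of $M'$. For part b), choose it to consist of harmonic coordinates.

The next lemma supplies the change that was not assumed: a single matching extends formally to neighbouring slices. Its opening Jacobian argument is of a kind familiar from real geometry, as in \cite{Wilkie}.

\begin{lemma}\label{lift}
There is a set $E\subset P$ of Hausdorff dimension at most $d-1$ with the following property. Let $s_0\notin E$, let $f$ be a matching of slice $s_0$, and let $x_0\in\Sigma$. Translate $s_0$, $x_0$, $X_{s_0}(x_0)$ and $f(x_0)$ to the coordinate origins, and replace all functions by their Taylor series.

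Then there are a formal immersion $\tau\mapsto s(\tau)$, with $\tau=(\tau^1,\dots,\tau^d)$ and $s(0)=0$, and a formal map $Y(\tau,x)$, with $Y(0,x)=f(x)$, such that
\begin{equation}\label{match}
g'_{\mu\nu}(Y)\,\pa_iY^\mu\pa_jY^\nu=\varrho\,(\gamma_{s(\tau)})_{ij}(x).
\end{equation}
Here $\varrho=1$ for $\epsilon=0$, and $\varrho$ is a series with positive constant term for $\epsilon=1$.
\end{lemma}

\begin{proof}
\emph{1) The exceptional set.} For charts $O\subset\Sigma$ and $O'\subset M'$, consider $W=P\times O\times O'$ with coordinates $z=(s,x,q)$. Let $\mathcal R$ be the ring generated by $1$ and the partial derivatives, of all orders $\geq0$, of $(\gamma_s)_{ij}(x)$ and $g'_{\mu\nu}(q)$. It is countable and closed under differentiation.

For $z_0\in W$, let $\mathfrak p\subset\mathcal R$ be the ideal of functions vanishing at $z_0$. Choose $G_1,\dots,G_m\in\mathfrak p$ with independent differentials at $z_0$, with $m$ maximal. Put
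\[
S=\{G_1=\dots=G_m=0,\ dG_1\wedge\dots\wedge dG_m\neq0\},
\]
with $S=W$ if $m=0$. Consider the vector fields
\[
G\longmapsto\det\frac{\pa(G,G_1,\dots,G_m)}{\pa(z^{i_0},\dots,z^{i_m})}.
\]
They annihilate the $G_l$, and they span the tangent spaces of $S$ near $z_0$. By the maximality of $m$ they map $\mathfrak p$ into itself. Applying them repeatedly shows that
\begin{equation}\label{flat}
G|_S\ \text{vanishes to infinite order at }z_0\text{, for every }G\in\mathfrak p.
\end{equation}

As $z_0$ and the charts vary, only countably many manifolds $S$ occur. Let $E$ be the union of the images in $P$ of the sets on which the projections $S\to P$ have rank at most $d-1$. A $C^\infty$ map sends its points of rank at most $r$ to a set of Hausdorff dimension at most $r$ \cite[3.4.3]{Federer}. Hence $E$ has dimension at most $d-1$.

\emph{2) A ring homomorphism.} Take $z_0=(s_0,x_0,f(x_0))$ with $s_0\notin E$. There is a smooth map $z(\tau)=(s(\tau),x(\tau),q(\tau))$ into $S$ such that $z(0)=z_0$ and $s(\tau)$ is an immersion. By (\ref{flat}), the rule
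\[
\Theta\big(G(z_0)\big)=\text{Taylor series of }G(z(\tau)),\qquad G\in\mathcal R,
\]
is a well-defined homomorphism from a subring of $\R$ to $\R[[\tau]]$. It satisfies $\Theta(c)|_{\tau=0}=c$.

Extend $\Theta$ to all of $\R$, keeping this property, as follows. Nonzero elements map to units, so $\Theta$ extends to the field of fractions. Send the elements of a transcendence basis of $\R$ over that field to themselves. The remaining extension is algebraic. Its minimal polynomials have simple roots, and these lift uniquely to $\R[[\tau]]$ by Hensel's lemma.

\emph{3) The formal family.} Write $\gamma=\gamma_{s_0}$ and $\gamma'=f^*g'$. The matching condition gives $\gamma'_{ij}=\gamma_{ij}$ or $\gamma'_{ij}\gamma_{11}=\gamma'_{11}\gamma_{ij}$. Either is a list of polynomial identities among the Taylor coefficients of $f$, $g'$ and $\gamma$, so it survives applying $\Theta$ to all coefficients.

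With the origins placed as stated, $\Theta$ takes $g'(q)$ to $g'(q(\tau)+q)$, and takes $\gamma(x)$ to $\gamma_{s(\tau)}(x(\tau)+x)$. Therefore
\[
Y(\tau,x)=q(\tau)+(\Theta f)\big(\tau,\,x-x(\tau)\big)
\]
satisfies (\ref{match}).
\end{proof}

\section{II. Recovery of the lapse, the extrinsic curvature and the ambient metric}

\subsection{A normal form along a slice}

Let $X$ be a spacelike immersion. Extend it to a formal series $\widehat X$ in a new variable $t$ by
\begin{equation}\label{flow}
\pa_t\widehat X=\Omega\,\nu,\qquad\Omega=(\det\widehat\gamma)^{\epsilon/2n},\qquad\widehat X|_{t=0}=X.
\end{equation}
Here $\nu$ and $\widehat\gamma$ are the future unit normal and the induced metric at fixed $t$. This determines the coefficients of $\widehat X$ recursively and uniquely, and gives
\begin{equation}\label{nf}
\widehat X^*g=\Omega^2(-dt^2+h),\qquad h=\sum_{l\geq0}h_l\,t^l.
\end{equation}
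For $\epsilon=0$ these are Gaussian coordinates, and $h_1=2K$. For $\epsilon=1$ one has $\det h=1$, and $h_1$ is a positive multiple of the tracefree part of $K$. Reversing the normal replaces $t$ by $-t$.

Now let $u$ be free, and take $s(\tau)$ and $Y$ from Lemma \ref{lift}. Apply (\ref{flow}), with $\tau$ as a parameter, to
\[
X(\tau,x)=(U,x),\qquad U=u(s(\tau),x),
\]
and also to $Y$ in $M'$. Primes denote the quantities belonging to $Y$. Equation (\ref{match}) says that $h'_0=h_0$. The aim is to show that $h'(t)=h(\pm t)$.

\subsection{Variations which preserve algebraic identities}

A derivation of the field $\R$, applied to Taylor coefficients, varies $X$ and $Y$ while preserving every algebraic identity between them. Freeness provides many such variations. Linearizing by derivations and modules of differential operators is a standard device of differential algebra \cite{Johnson}.

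Put $\cO=\R[[\tau,x]]$, with field of fractions $\K$. Let $\cD$ be the ring of linear differential operators in $(\tau,x)$ with coefficients in $\K$, and write $D_i\in\cD$ for $\pa/\pa x^i$. The following standard facts are needed \cite{MR}.

\medskip
\noindent i) $\cD$ is a Noetherian domain. It therefore has a division ring of fractions $\F$, whose elements have the form $L^{-1}N$ with $L,N\in\cD$.

\noindent ii) Order and principal symbol extend to $\F$ by $\ord(L^{-1}N)=\ord N-\ord L$ and $\sigma(L^{-1}N)=\sigma(N)/\sigma(L)$. Symbols lie in the field $\K(\omega,\zeta)$, where $\omega$ and $\zeta$ are indeterminates dual to $\tau$ and $x$. Under multiplication, orders add and symbols multiply. On elements of order at most $m$, the order-$m$ symbol $\sigma_m$ is additive.

\noindent iii) Let $V$ be a left $\cD$-module, and suppose no nonzero operator annihilates $v\in V$. Then $1\otimes v\neq0$ in the vector space $\F\otimes_{\cD}V$. Hence there is a $\cD$-linear map $\lambda:V\to\F$ with $\lambda(v)=1$. Any such map kills every element that is annihilated by a nonzero operator.
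\medskip

Let $\mathrm{Der}$ be the set of derivations $\delta:\R\to\R$ which vanish on $k$. They act coefficientwise on formal series, extend to $\K$, and commute with partial derivatives. For a series $G$ and a formal map $Z$ without constant term,
\begin{equation}\label{chain}
\delta(G\circ Z)=(\delta G)\circ Z+(\pa_\mu G\circ Z)\,\delta Z^\mu .
\end{equation}
By the definition of $k$, $\delta g_{\mu\nu}=0$.

Let $V$ be the $\cD$-module of all maps $\mathrm{Der}\to\K$. From now on, an expression containing $\delta$ is read as an element of $V$. Put
\[
v=(\delta u)(s(\tau),x).
\]
In characteristic zero a derivation can be prescribed freely on algebraically independent elements, and then extended to any larger field. By freeness, $\delta u$ can thus be any series whose terms all have order greater than $r$. Since $s(\tau)$ has a formal left inverse, $v$ takes every value in $(x^1)^{r+1}\cO$.

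If $Lv=0$, then the operator $L\circ(x^1)^{r+1}$ kills all polynomials, so $L=0$. Thus iii) applies. Fix $\lambda$ with $\lambda(v)=1$, and define
\[
\Delta\varphi=\lambda(\delta\varphi)\in\F\qquad(\varphi\in\K).
\]
Then $\Delta$ is additive, $\Delta(\varphi\psi)=\varphi\,\Delta\psi+\psi\,\Delta\varphi$, and $\Delta(\pa_i\varphi)=D_i\,\Delta\varphi$. The products are taken in $\F$.

By (\ref{chain}), $\delta U-v$ is an $\cO$-linear combination of the components of $\delta s(\tau)$. These are annihilated by $D_1$. Hence
\begin{equation}\label{unit}
\Delta U=1 .
\end{equation}
One may think of $\Delta\varphi$ as the operator which gives the response of $\varphi$ to a displacement of the slice.

\subsection{The unknown spacetime drops out}

The derivations need not fix $g'$. However, $g'$ depends on too few free functions to follow the variations of the family. This is where the value of $d$ enters.

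\begin{lemma}\label{drop}
For every multi-index $J$, $\ \lambda\big((\pa^J\delta g'_{\mu\nu})\circ Y\big)=0$.
\end{lemma}

\begin{proof}
The Jacobian of $Y$ with respect to $(\tau,x)$ is an $(n+1)\times(n+d)$ matrix over $\K$. A nonzero vector in its kernel is a first-order operator which annihilates every series of the form $G\circ Y$. In that case iii) gives the result. This always happens for $d=2$.

Otherwise $d=1$, $M'$ is vacuum, and the Jacobian is invertible. There are then independent vector fields $D'_\mu\in\cD$ with $D'_\mu(G\circ Y)=(\pa_\mu G)\circ Y$. In harmonic coordinates the field equations read
\[
g'^{\rho\sigma}\pa_\rho\pa_\sigma g'_{\mu\nu}=B_{\mu\nu}(g',g'^{-1},\pa g')-2\kappa'g'_{\mu\nu},
\]
where $B$ is a polynomial with rational coefficients. Apply $\delta$, compose with $Y$, and apply $\lambda$. The term containing $\delta\kappa'$ disappears, since $D_1\delta\kappa'=0$. For $H_{\mu\nu}=\lambda((\delta g'_{\mu\nu})\circ Y)$ one obtains
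\[
(g'^{\rho\sigma}\circ Y)\,D'_\rho D'_\sigma\,H_{\mu\nu}=L_{\mu\nu}{}^{\rho\sigma}H_{\rho\sigma},\qquad\ord L_{\mu\nu}{}^{\rho\sigma}\leq1 .
\]
Suppose that $H\neq0$, and take a component of maximal order $m$. The left side has order $m+2$ and the right side has order at most $m+1$, which is impossible. So $H=0$. Multiplying by the $D'_\mu$ gives the result for all $J$.
\end{proof}

\subsection{Variation of the normal form}

Decompose $\Delta\widehat X=(\pa_t\widehat X)\,a+(\pa_i\widehat X)\,b^i$. Here $a=\sum a_lt^l$ and $b^i=\sum b^i_lt^l$ have coefficients in $\F$, and $\Delta$ acts on each coefficient of $t$. Put
\[
(\LL_hb)_{ij}=(\pa_kh_{ij})\,b^k+h_{kj}D_ib^k+h_{ik}D_jb^k-\tfrac{2\epsilon}{n}h_{ij}D_kb^k .
\]
This is the Killing or conformal Killing operator. It is linear in $h$.

By (\ref{chain}), $\Delta(\widehat X^*g)$ is the Lie derivative of $\widehat X^*g$ along $a\pa_t+b^i\pa_i$. Insert (\ref{nf}), and collect the terms involving the variation and the derivatives of $\Omega$ into a scalar $\psi$:
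\[
(-dt^2+h)\,\psi+\Delta h=\pounds_{a\pa_t+b}(-dt^2+h).
\]
The $tt$ component gives $\psi=2\pa_ta$, and the $ti$ component gives $h_{ij}\pa_tb^j=D_ia$. For $\epsilon=0$, $\Omega=1$ and so $\psi=0$. For $\epsilon=1$, the trace of the $ij$ components and $\det h=1$ give $n\psi=2D_kb^k$. In both cases, therefore,
\begin{align}
\pa_ta&=\tfrac{\epsilon}{n}D_kb^k,\qquad\pa_tb^i=h^{ij}D_ja,\label{ab}\\
\Delta h&=(\pa_th)\,a+\LL_hb.\label{dh}
\end{align}
For $\epsilon=0$, (\ref{ab}) is the Gaussian extension of a lapse and shift used in \cite{BFW}.

The same equations hold for $h'$, $a'$ and $b'$. Indeed, the only additional term in the variation of $\widehat Y^*g'$ is $\widehat Y^*(\delta g')$. Each of its coefficients in $t$ is a finite $\cO$-linear combination of the series $(\pa^J\delta g'_{\mu\nu})\circ Y$, and Lemma \ref{drop} removes these.

Write $\alpha=a_0$ and $\beta=b_0$ for the lapse and shift of the variation. By (\ref{unit}) they are the components of $\pa_T$ in the basis $\pa_t\widehat X,\pa_i\widehat X$ at $t=0$. Since $\pa_T$ is transverse to the slice,
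\begin{equation}\label{lapse}
\alpha,\beta^i\in\cO,\qquad\alpha\neq0 .
\end{equation}
So far, $\alpha'$ and $\beta'$ are only known to lie in $\F$.

\subsection{Why three spatial dimensions suffice}

Move indices with $h_0$. The principal symbol of $\LL_{h_0}$ is
\[
\mathsf S(\eta)_{ij}=\zeta_i\eta_j+\zeta_j\eta_i-\tfrac{2\epsilon}{n}(\zeta_k\eta^k)\,h_{0\,ij}.
\]

\begin{lemma}\label{symbol}
Let $n\geq3$, and let $A$ and $B$ be symmetric matrices over $\K$.

\noindent a) If $\mathsf S(\eta)=Ay+By'$ with $\eta^i,y,y'\in\K(\omega,\zeta)$, then $\eta=0$.

\noindent b) If $\LL_{h_0}\xi=Ay+By'$ with $\xi^i,y,y'\in\F$, then $\xi=0$.
\end{lemma}

\begin{proof}
a) Suppose that $\eta\neq0$. Write $\mathsf S(\eta)=Q+\mu h_0$, where $Q_{ij}=\zeta_i\eta_j+\zeta_j\eta_i$ has rank $1$ or $2$. Since $h_0$ has rank $n\geq3$, $\mathsf S(\eta)\neq0$. After rescaling $\eta$, and exchanging $A$ and $B$ if necessary, one may take $y=1$.

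Let $\mathbb E$ be the algebraic closure of $\K(y')$ inside an algebraic closure of $\K(\omega,\zeta)$. Its transcendence degree over $\K$ is at most $1$. From $\det(A+By'-\mu h_0)=\det Q=0$ it follows that $\mu\in\mathbb E$. Thus $Q$ has entries in $\mathbb E$.

A quadratic form of rank at most $2$ over $\mathbb E$ is a product of two linear forms over $\mathbb E$. By unique factorization, $\zeta$ is proportional to one of them. So $\mathbb E$ contains $\zeta_2/\zeta_1$ and $\zeta_3/\zeta_1$. These are algebraically independent over $\K$, which is a contradiction.

b) By combining terms, arrange that the matrices on the right, now at most two in number, are linearly independent over $\K$. Suppose that $\xi\neq0$. Let $m$ be the largest among the numbers $1+\ord\xi^i$ and the orders of the coefficients of those matrices.

Apply $\sigma_m$. By a), $\sigma_{m-1}(\xi)=0$. By linear independence, the order-$m$ symbols of the coefficients then vanish too. This contradicts the choice of $m$.
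\end{proof}

\subsection{Formal rigidity}

\begin{lemma}\label{rigid}
a) $h_1\neq0$. This also holds for $d=0$. That is, on every slice of a free family, $h_1$ vanishes to infinite order nowhere.

\noindent b) Either $h'(t)=h(t)$ or $h'(t)=h(-t)$.
\end{lemma}

\begin{proof}
\emph{1) Nonvanishing.} The first two coefficients of (\ref{dh}) are
\begin{align}
\Delta h_0&=h_1\alpha+\LL_{h_0}\beta,\label{d0}\\
\Delta h_1&=2h_2\alpha+h_1a_1+\LL_{h_1}\beta+\LL_{h_0}b_1,\label{d1}
\end{align}
where $a_1=\frac\epsilon nD_k\beta^k$ and $b_1^i=h_0^{ij}D_j\alpha$. By (\ref{lapse}), the last term of (\ref{d1}) has order $2$ and the others have order at most $1$. Hence
\begin{equation}\label{s2}
\sigma_2(\Delta h_1)=\alpha\,\mathsf S(\zeta)\neq0,
\end{equation}
and so $h_1\neq0$. Neither this argument nor the construction of $\lambda$ uses $Y$. Both apply with no $\tau$ variables, at any point of any slice. This proves a).

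\emph{2) The lapse and shift.} Apply $\Delta$ to $h_0=h'_0$. By (\ref{d0}),
\[
h_1\alpha-h'_1\alpha'=\LL_{h_0}(\beta'-\beta).
\]
Lemma \ref{symbol}b) gives $\beta'=\beta$, and then $h_1\alpha=h'_1\alpha'$. Considering a nonzero component of $h_1$ shows that there is a nonzero $c\in\K$ with
\[
\alpha'=c\,\alpha,\qquad h_1=c\,h'_1 .
\]

\emph{3) The extrinsic curvature.} Now $\alpha'$ and $\beta'$ lie in $\K$, so the primed form of (\ref{s2}) holds as well. Applying $\Delta$ to $h_1=ch'_1$ gives
\[
\Delta h_1-c\,\Delta h'_1=h'_1\,\Delta c .
\]
Since $h'_1\neq0$, $\Delta c$ has order at most $2$. Taking $\sigma_2$ gives
\[
(1-c^2)\,\alpha\,\mathsf S(\zeta)=h'_1\,\sigma_2(\Delta c).
\]
By Lemma \ref{symbol}a), $c^2=1$. If $c=-1$, reverse the normal of $Y$, which changes the signs of $h'_1$ and $\alpha'$. One may therefore assume that $h'_1=h_1$, $\alpha'=\alpha$ and $\beta'=\beta$.

\emph{4) All higher orders.} Suppose that $h'_l=h_l$ for $l\leq m$, where $m\geq1$. By (\ref{ab}), $a'_l=a_l$ and $b'_l=b_l$ for $l\leq m$. Subtract the coefficients of $t^m$ in the two versions of (\ref{dh}):
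\[
0=\Delta(h_m-h'_m)=(m+1)(h_{m+1}-h'_{m+1})\,\alpha .
\]
Hence $h'_{m+1}=h_{m+1}$, and b) follows by induction.
\end{proof}

\subsection{Completion of the proof of the Theorem}

Let $u$ be free, let $E$ be the set in Lemma \ref{lift}, and let $f$ be a matching of a slice $s\notin E$. Because the volume density is fixed, (\ref{flow}) does not depend on the chart. Applied to $X_s$ and $f$, it defines smooth tensors $h_l$ and $h'_l$ on all of $\Sigma$.

Let $\Sigma_\pm$ be the set of points at which $h'_l-(\pm1)^lh_l$ vanishes to infinite order for every $l$. Both sets are closed. They cover $\Sigma$, by Lemma \ref{lift} and Lemma \ref{rigid}b) at $\tau=0$. They are disjoint, by Lemma \ref{rigid}a). Since $\Sigma$ is connected, one of them is all of $\Sigma$. After reversing the normal of $f$ if necessary, $h'_l=h_l$ for all $l$.

By Borel's lemma there are smooth maps $\widetilde X$ and $\widetilde f$, defined near $\{0\}\times\Sigma$, whose Taylor series in $t$ are the solutions of (\ref{flow}). Near $t=0$, $\widetilde X$ is a diffeomorphism onto a neighbourhood of the slice. By (\ref{nf}), $\phi=\widetilde f\circ\widetilde X^{-1}$ satisfies (\ref{cong}) with $w=\Omega/\Omega'$. Together with Lemma \ref{free}, this proves the Theorem. \qed

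\section{III. Consequences for the individual facets}

In this section both spacetimes are globally hyperbolic with compact slices. A vacuum spacetime is called \emph{maximal} if it is the maximal globally hyperbolic development of its slices.

\subsection{Spacetime Reconstruction, Beables and the Frozen Formalism in vacuum GR}

\begin{corollary}\label{vac}
Let $M$ and $M'$ be maximal vacuum spacetimes, and let $u$ be a free family in $M$. Outside a set of $s$ of Hausdorff dimension $0$, every isometry from slice $s$ onto a slice of $M'$ extends to an isometry $M\to M'$.

In particular, $M$ and $M'$ are isometric if $\{s:[\gamma_s]\in\Leaf(M')\}$ has positive Hausdorff dimension. This is so if $\Leaf(M)\subset\Leaf(M')$.
\end{corollary}

\begin{proof}
For $s\notin E$ the given isometry is a congruence. Thus $\kappa'=\kappa$ and, after reversing time in $M'$ if necessary, $K'=K$. An isomorphism of vacuum initial data extends to an isometry of the maximal developments \cite{CBG}.
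\end{proof}

This bears on three facets.

\medskip
\noindent 1) \emph{Spacetime Reconstruction.} Foliations, meaning families with $p=1$ and $\pa_su>0$, form an open set. So the unordered geometries in any interval of a generic foliation single out $M$ among all maximal vacuum spacetimes. They also fix the cosmological constant.

\noindent 2) \emph{Beables.} Assign to vacuum initial data the leaf of their maximal development. This is unchanged by spatial diffeomorphisms and by evolution, and it separates developments up to isometry. It is thus a complete set-valued Dirac beable whose values consist of configurations only.

\noindent 3) \emph{Frozen Formalism.} Take $M'=M$. For $s\notin E$, the geometry of slice $s$ fixes its position in $M$ up to an isometry of $M$. This gives a precise sense to the proposal of \cite{BSW} that a 3-geometry carries information about time.

\subsection{Reconstruction from conformal geometries}

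Conformal 3-geometries are the configurations of York's approach and of Shape Dynamics. Call an event \emph{Weyl-regular} if the Weyl tensor there satisfies $C_{\mu\nu\rho\sigma}v^\sigma=0$ only for $v=0$. In four dimensions this excludes just Petrov types N and O.

\begin{corollary}
Let $M$ and $M'$ be maximal vacuum spacetimes. Let $u$ be a free family in $M$, each of whose slices contains a Weyl-regular event. Suppose that the conformal geometry of $\gamma_s$ lies in the conformal leaf of $M'$ for a set of $s$ of positive Hausdorff dimension. Then $M'$ is isometric to a constant rescaling of $M$.
\end{corollary}

\begin{proof}
The Theorem gives a conformal congruence along some slice. The rest is Brinkmann's argument \cite{Brinkmann}, applied along that slice. Both metrics in (\ref{cong}) are Einstein, so the transformation law of the tracefree Ricci tensor gives $\nabla_\mu\nabla_\nu w=\chi g_{\mu\nu}$ to infinite order, for some function $\chi$. Commuting derivatives then gives
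\[
\nabla_\mu\chi=-\tfrac{\kappa}{n}\nabla_\mu w,\qquad C_{\mu\nu\rho\sigma}\nabla^\sigma w=0 .
\]
So $\nabla w$, and hence $\chi$, vanishes on a nonempty open part of the slice. The pair $(\nabla w,\chi)$ obeys a homogeneous linear ODE along every curve in the slice, so it vanishes on the whole slice.

Thus $w$ agrees with a constant to second order there. After a constant rescaling, the two spacetimes have the same $\kappa$ and, up to time reversal, the same initial data. Now apply \cite{CBG}.
\end{proof}

\subsection{Reconstruction without field equations}

Let $I$ be a finite list of scalar curvature invariants, and let $I_M:M\to\R^m$ be the map that it defines. If $I_M$ is an embedding, these scalars label events intrinsically, in the manner of Komar \cite{Komar}.

\begin{corollary}\label{general}
Suppose that $\Leaf(M)\subset\Leaf(M')$. Then at every event of $M$, $g$ is isometric to infinite order to $g'$ at some event of $M'$. The same holds for conformal leaves and conformal structures.

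In the metric case, if $I_{M'}$ is an embedding then $I_{M'}^{-1}\circ I_M:M\to M'$ is a local isometry. If $I_M$ is also an embedding and the leaves are equal, this map is an isometry.
\end{corollary}

\begin{proof}
Given $e=(T_0,x_0)$, take a free three-parameter family close to $u=T_0+s^1$. The set of $s$ with $u(s,x_0)=T_0$ contains a surface, so it is not contained in $E$. Thus there is a congruence along a slice through $e$. Its extension $\phi_e$ proves the first two statements.

In the metric case, $I_{M'}\circ\phi_e$ agrees with $I_M$ to infinite order at $e$. Hence $I_{M'}^{-1}\circ I_M$ is defined on all of $M$, is smooth, and has the same differential as $\phi_e$ at $e$. It is therefore a local isometry. Under the last hypothesis, exchanging $M$ and $M'$ provides its inverse.
\end{proof}

\section{Model arenas which delimit the Theorem}

Sec 2.1 showed that genericity is needed. Three further limits are as follows.

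\medskip
\noindent Example 1) \emph{The bound in part a) is attained.} Take a free family containing an arc of slices which foliate a region. Write $g$ on that region in ADM form, and define $M'$ by doubling the lapse. The slices keep their metrics, while $K'=K/2$. A congruence would force $h_1=0$, contrary to Lemma \ref{rigid}a). So $E$ contains the whole arc. Without field equations, two is thus the least number of parameters for which almost every slice is rigid.

\medskip
\noindent Example 2) \emph{The Theorem fails for $n=2$.} The conformal case fails because all metrics on $S^2$ are conformally equivalent. For the metric case, use Schlenker's theorem \cite{Schlenker}: a smooth metric on $S^2$ with curvature less than $1$, and with all closed geodesics longer than $2\pi$, is induced on a spacelike surface in unit de Sitter space.

The slices of unit de Sitter space near its round sphere of radius $2$ have curvature in $(0,1)$. Their closed geodesics are therefore longer than $2\pi$, by Klingenberg's injectivity radius estimate \cite{Klingenberg}. Both conditions persist when lengths are doubled. So this whole open set of slices has matchings into de Sitter space of radius $1/2$. None is a congruence, since the ambient curvatures differ.

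\medskip
\noindent Example 3) \emph{Infinite-order agreement cannot in general be replaced by local isometry.} Let $M=\R\times\mathbb T^n$ be flat and static. Choose a dense sequence of events $e_i$, and Euclidean balls $B_i$ of radius $2^{-i}$ about them. Let $g'=e^{2\psi}g$, where $\psi$ is smooth and vanishes off $\bigcup B_i$. Among such $\psi$, nonzero scalar curvature at $e_i$ is an open and dense condition. By Baire's theorem it can be imposed for all $i$, and then no open subset of $M'$ is flat.

Each slice of $M$ is the graph of a 1-Lipschitz function. The time translations for which it meets $B_i$ therefore form a set of length at most $4\cdot2^{-i}$, and some translate misses every ball. Hence $\Leaf(M)\subset\Leaf(M')$, although the two spacetimes are nowhere locally isometric. The second half of Corollary \ref{general} thus needs some hypothesis beyond inclusion of leaves.

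\section{Remaining frontiers}

\noindent 1) The Theorem is a uniqueness result. It does not say which subsets of superspace are leaves.

\noindent 2) A finite set of slices may lie wholly within $E$. The Theorem therefore does not settle the Thick Sandwich Problem for two generic 3-geometries.

\noindent 3) Of the splits considered in \cite{A14}, the threading split has no counterpart of this result, because the intrinsic geometry of a thread is just an interval of proper time. Null slices are not covered here.

\noindent 4) Everything above is classical. A quantum state is not supported on a single leaf, so a semiclassical version would require a stability estimate, which the present algebraic proof does not provide.

\end{document}
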